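\documentclass[12pt]{article}
\usepackage{amsmath}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Rea{\operatorname{Re}}
\def\Ima{\operatorname{Im}}
\begin{document}
\title{Sextic potentials: the Lee--Yang property at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We find all even sextic polynomials $V$ for which the Fourier transform
of $\exp(-\beta V)$ has only real zeros for every $\beta>0$, and we show,
in all degrees, that de Bruijn's condition on $V'$ can be replaced by
the same condition on $V''$.
\end{abstract}

As in the work of P\'olya \cite{P} and de Bruijn \cite{B}, we study the
zeros of
$$Z_V(h)=\int_{-\infty}^{\infty}e^{ht-V(t)}\,dt .$$
Throughout, $V$ is a real even entire function, and $V(t)\geq ct^4$
for some $c>0$ and all large real $t$.
The potential $V$ has the {\em Lee--Yang property} if all zeros
of $Z_V$ lie on the imaginary axis, that is, if the Fourier transform
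of $e^{-V}$ has only real zeros. This is the condition under which the
Lee--Yang theorem holds for all ferromagnetic pair interactions with
single-spin measure $e^{-V}dt$, see \cite{N1,LS}.

Every quartic potential has this property, and some sextic potentials
do not \cite{P,SG}. In any degree greater than four, the property is
destroyed by adding a large multiple of $t^2$, \cite{N2}.
The problem of deciding which polynomials have it goes back to \cite{P},
and is open already in degree six. We refer to the surveys \cite{DR,NW}.
We solve the sextic problem in the form in which Ruelle \cite{Ru} treated
Ising interactions: the property is required at every inverse
temperature $\beta$.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Let $V(t)=t^6+at^4+bt^2$. Then $\beta V$ has
the Lee--Yang property for all $\beta>0$ if and only if
\begin{equation}\label{region}
a\geq0,\quad b\leq\frac35\,a^2,\qquad\mbox{or}\qquad
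a<0,\quad b\leq\frac14\,a^2 .
\end{equation}
For all other real $a,b$, the property fails for every sufficiently
large $\beta$.}
\vspace{.1in}

To our knowledge, the best previous sufficient condition is
$a\geq0,\ b\leq a^2/3$. It comes from de Bruijn's theorem \cite{B}
that $V$ has the Lee--Yang property when $V'$ is a locally uniform
limit of polynomials with imaginary zeros. That theorem gives nothing
for $a<0$. The first region in (\ref{region}) is obtained from
the following extension of it.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Suppose that $V''$ is a locally uniform limit of
polynomials with imaginary zeros, that is,
\begin{equation}\label{LP}
V''(t)=Ct^{2m}e^{\alpha t^2}\prod_j(1+t^2/s_j^2),\qquad
C,s_j>0,\quad\alpha\geq0,\quad\sum_j s_j^{-2}<\infty .
\end{equation}
Then $\beta V$ has the Lee--Yang property for all $\beta>0$.}
\vspace{.1in}

By the Gauss--Lucas theorem this contains de Bruijn's result.
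It is strictly more general: take $V''=(1+t^2)^k$, $k\geq2$.
There is a partial converse, which gives the necessity of (\ref{region}).
\vspace{.1in}

\noindent
{\bf Theorem 3.} {\em Suppose that $V(t)>V(0)$ for real $t\neq0$, and
$\inf_{y\in\R}V''(iy)>0$. Then $\beta V$ does not have the Lee--Yang
property when $\beta$ is large enough.}
\vspace{.1in}

So for a polynomial whose only global minimum is at $0$, the property
at all temperatures holds if every zero of $V''$ is imaginary, and fails
if none is. We do not close this gap in degrees greater than six.
Nor do we compute the supremum $b^*(a)$ of those $b$ for which the sextic
has the property at the single value $\beta=1$. After rescaling $t$,
Theorem 1 says that $b^*(a)/a^2$ is at least $3/5$ for $a>0$, at least
$1/4$ for $a<0$, and tends to these numbers as $a\to\pm\infty$.

Two classical facts will be used. The first is due to P\'olya \cite{P}:
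\begin{equation}\label{uf}
\mbox{\em if $V$ has the Lee--Yang property and $\lambda\geq0$,
then so does $V-\lambda t^2$.}
\end{equation}
The second is Hadamard's factorization. The function $Z_V$ is even,
transcendental, positive on $\R$, and of order at most $4/3$. Hence
\begin{equation}\label{had}
Z_V(h)=Z_V(0)\prod_{j=1}^\infty(1-h^2/h_j^2),
\end{equation}
with infinitely many factors.
\vspace{.1in}

{\em Proof of Theorem 2.} We first take a polynomial $V$, of degree
$n+1\geq4$. The idea is to examine a zero of $Z_V$ with the largest
real part. Its existence is guaranteed by the next lemma.
Much more precise asymptotics are known \cite{KK}, but this statement
has a short proof.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em For every polynomial potential $V$ and every
$\varepsilon>0$, the function $Z_V$ has finitely many zeros with
$\Rea h\geq\varepsilon$.}
\vspace{.1in}

{\em Proof.} We may assume that $V=t^{n+1}/(n+1)+\ldots$.
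Let $h\to\infty$ along a sequence with $\Rea h\geq\varepsilon$ and
$\arg h\to n\theta$, where $|\theta|\leq\pi/(2n)$. By symmetry we
take $\theta\geq0$. Put $\rho=|h|^{1/n}$, $N=\rho^{n+1}$ and $t=\rho w$.
Then $ht-V(t)=-Ng_h(w)$, where the coefficients of $g_h$ tend to those of
$$g(w)=w^{n+1}/(n+1)-e^{in\theta}w .$$
So $g_h$ has a critical point $w_h\to e^{i\theta}$.

We claim that on the ray $w=x+iy$, where $x\geq0$ and $y=\sin\theta$,
the function $\Rea g$ attains its minimum only at $e^{i\theta}$, and
that this minimum is non-degenerate. This is clear for $\theta=0$.
For $\theta>0$ let $x_1=y\cot(\pi/(2n))\leq\cos\theta$.
When $x\geq x_1$ we have $\Rea g''=n\Rea w^{n-1}>0$.
Both $0$ and $x_1$ are critical points of $u(x)=\Rea w^{n+1}$.
At any critical point of $u$ the number $w^n$ is imaginary, so
$u=\pm y|w|^n$, and the sign at $x_1$ is minus. Therefore $u\geq u(x_1)$
on $[0,x_1]$. As $\cos n\theta\geq0$, the same inequality holds for
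$\Rea g$, and the claim follows.

Now we integrate over the horizontal line through $w_h$.
By Laplace's method, the integral of $e^{-Ng_h}$ over its half $x\geq0$
is asymptotic to
$$K=e^{-Ng_h(w_h)}\sqrt{2\pi/(Ng''(e^{i\theta}))}.$$
The integral of $|e^{-Ng_h}|$ over this half is $O(|K|)$, and the part
$x\leq\frac12\cos\theta$ contributes $o(|K|)$.
Since $V(-\overline t)=\overline{V(t)}$, replacing $x$ by $-x$
multiplies the modulus of the integrand by $e^{-2\rho x\Rea h}$.
Thus the other half of the line contributes $o(|K|)$, and
$Z_V(h)\neq0$ for large $h$. The lemma follows.
\vspace{.1in}

Suppose that $V''$ has only imaginary zeros, while $Z=Z_V$ does not.
By Lemma 1 there is a zero $\omega$ of $Z$ whose real part $\sigma>0$
is maximal. Write $Z=(h-\omega)G$ and $D=d/dh$.
Integration by parts gives the equation
$$V'(D)Z=hZ$$
of order $n$. In particular, the order $k\geq0$ of vanishing of $G$
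at $\omega$ is less than $d=n-1=\deg V''$. By Leibniz's rule,
$V'(D)Z=(h-\omega)V'(D)G+V''(D)G$, so
\begin{equation}\label{key}
\bigl(V''(D)G\bigr)(\omega)=0 .
\end{equation}

We show that this is impossible. Let $H$ be the half-plane $\Rea h>\sigma$.
If a non-constant polynomial $f$ has no zeros in $H$, then
$\Rea(f'/f)>0$ in $H$, so $f'-isf$ has no zeros in $H$ for real $s$.
Repeating this classical argument $d$ times, we see that $V''(D)f$ has no
zeros in $H$, provided that $\deg f\geq d$.

Using (\ref{had}), write $G=G_1\prod_{j=1}^d(h-c_j)$ with
$\Rea c_j\leq0$. Here $G_1$ is a locally uniform limit of polynomials $f_\nu$
without zeros in $H$. The polynomial
$$\Phi(w_1,\ldots,w_d)=
V''(D)\Bigl[G_1(h)\prod_{j=1}^d(h-w_j)\Bigr]\Big|_{h=\omega}$$
is the limit of the polynomials obtained by putting $f_\nu$ in place of
$G_1$ and evaluating at $h=\omega+1/\nu$. These have no zeros in the
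domain $\{\Rea w_j<\sigma,\ 1\leq j\leq d\}$. By (\ref{key}), $\Phi$
vanishes at the point $(c_1,\ldots,c_d)$ of this domain.
Hurwitz's theorem gives $\Phi\equiv0$. So $V''(D)(RG_1)$ vanishes at
$\omega$ for all monic polynomials $R$ of degree $d$, and by linearity
for all $R$ of degree at most $d$. This is false for $R=(h-\omega)^{d-k}$,
because then $RG_1$ has a zero of order exactly $d$ at $\omega$.
So $V$ has the Lee--Yang property.

For general $V$, replace $e^{\alpha t^2}$ in (\ref{LP}) by
$(1+\alpha t^2/\nu)^\nu$, and keep the first $\nu$ factors of the product.
This defines even polynomials $V_\nu$ with $V_\nu(0)=V(0)$, which
increase to $V$ on $\R$. Then $Z_{V_\nu}\to Z_V$ locally uniformly,
and Hurwitz's theorem applies. Finally, (\ref{LP}) is preserved under
multiplication by $\beta$. Theorem 2 is proved.
\vspace{.1in}

{\em Proof of Theorem 3.} Let $\tau$ be the germ of $(V')^{-1}$ with
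$\tau(0)=0$. For small real $h$, the only global minimum of $V(t)-ht$ is
at $\tau(h)$. The function
$m_\beta(h)=(Z_{\beta V}'/Z_{\beta V})(\beta h)$
is the mean of the probability density proportional to
$e^{\beta(ht-V(t))}$, so $m_\beta(h)\to\tau(h)$ for such $h$
as $\beta\to\infty$.

Assume the Lee--Yang property along a sequence $\beta\to\infty$.
Then (\ref{had}) gives $\Rea m_\beta>0$ in the right half-plane.
By the theorems of Montel and Vitali, $\tau$ extends holomorphically
to this half-plane. Being odd, it extends to the left one as well.
Next, $y\mapsto V'(iy)/i$ is a diffeomorphism of $\R$, so $\tau$
continues along the whole imaginary axis, to a union of discs centered on it.
This union meets each open half-plane in a connected set, so the
extensions agree. Thus $\tau$ is entire. It is injective, because
$V'(\tau(h))=h$, and therefore linear. Then $V$ is quadratic, contrary
to our standing assumption. Theorem 3 is proved.
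\vspace{.1in}

{\em Remark.} The potential $V=\cosh t+t^2/2$ has $V''=2\cosh^2(t/2)$.
By Theorem 2 and (\ref{uf}), all zeros of
$$\int_{-\infty}^\infty e^{\lambda t^2-\beta\cosh t+izt}\,dt$$
are real for $\lambda\geq-\beta/2$. The case $\lambda\geq0$ is
P\'olya's theorem \cite{P}. So the de Bruijn--Newman constant of
the Macdonald function $K_{iz}(\beta)$, which is the least $\lambda$ with
this property, is at most $-\beta/2$. Theorem 3, applied to
$\cosh t+ct^2/2$ with $c>1$, shows that it is asymptotic to $-\beta/2$ as
$\beta\to\infty$. For Riemann's $\Xi$-function the corresponding constant
is non-negative \cite{RT}.
\vspace{.1in}

{\em Proof of Theorem 1.} If (\ref{region}) fails, then $V(t)>0$ for real
$t\neq0$, and the polynomial $V''(iy)=30y^4-12ay^2+2b$ is positive on $\R$.
So Theorem 3 applies. In view of (\ref{uf}), sufficiency has to be
checked only on the boundary of (\ref{region}).
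For $a\geq0$, $b=3a^2/5$ we have $V''=30(t^2+a/5)^2$, and Theorem 2
applies. For $a<0$, $b=a^2/4$, a rescaling of $t$ and $\beta$
reduces $V$ to
$$P(t)=t^2(t^2-1)^2 .$$
This potential has three wells of equal depth, and it needs a different
argument. Fix $\beta>0$ and put $F(h)=Z_{\beta P}(\beta h)$, so that
$$F(iz)=\int_{-\infty}^\infty e^{-\beta\Psi(t)}\,dt,\qquad
\Psi(t)=P(t)-izt,\quad z>0 .$$
We shall find sign changes of $F(iz)$ by comparing the paths of steepest
descent from two saddle points, and then show that they account for all zeros.

With $t=x+iy$, we use the notation
$$X=x^2,\quad Y=y^2,\quad p=1+3Y-X,\quad q=1+Y-3X .$$
Then $t^3-t=-xp-iyq$, and
\begin{align}
\Rea P&=X^3-(2+15Y)X^2+(1+12Y+15Y^2)X-Y(1+Y)^2,\label{re}\\
f_y(x)&:=\Ima\Psi=x(2ypq-z),\label{im}\\
f_y'(x)&=\Ima P'-z=2y(1+Y)(1+3Y)-z+30yX(X-2Y-4/5).\label{der}
\end{align}

The zeros $r$ of $P'$ are $0,\pm1/\sqrt3,\pm1$. The inequality
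$|\sum_r\arg(t-r)|<\pi/2$ defines a domain in the half-plane $x>1$, and
$P''\neq0$ on its closure. The map $P'$ from this domain to the right
half-plane is proper and unramified, hence conformal. From now on $\tau$
denotes its inverse. It is holomorphic in the closed half-plane,
$\tau(0)=1$, and $\tau(h)=O(|h|^{1/5})$ at infinity. The function
$L(h)=h\tau(h)-P(\tau(h))$ satisfies $L(0)=0$ and $L'=\tau$.

The first saddle point is $t_A=x_A+iy_A=\tau(iz)$. We have $x_A>1$,
$y_A>0$, and $0<\arg(t_A^3-t_A)<\pi/2$, so $p<0$ at $t_A$. Also
$$\Psi(t_A)=-L(iz)=E_A-i\Theta,\qquad
E_A=\int_0^zy_A\,dz,\qquad\Theta=\int_0^zx_A\,dz>z .$$
The second saddle point is $i\eta$, where
$2\eta(1+\eta^2)(1+3\eta^2)=z$, $\eta>0$. Its critical value is
$$\Psi(i\eta)=E_B=\int_0^z\eta\,dz .$$
At $t_A$ the expression (\ref{der}) vanishes, and its last term is
positive. So $y_A<\eta$, and $0<E_A<E_B$.

Next we describe the level curves of $\Ima\Psi$ in the first quadrant.
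For $y>0$, (\ref{der}) is a convex quadratic polynomial in $X$, which is negative
at its minimum point $X=Y+2/5$. Let $\xi(y)$ be the largest zero of $f_y'$.
As $x$ grows from $0$, the function $f_y$ starts from $0$, possibly
increases for a while, then decreases until $x=\xi(y)$, and then increases to
$+\infty$. Put $\mu(y)=f_y(\xi(y))$. At the point $\xi(y)+iy$ we have
$$P'=\mu'+iz,\qquad\Ima P''=f_y''>0,\qquad(\xi'+i)P''=\mu''.$$
Hence $\mu''\Ima(1/P'')=1$, and $\mu$ is strictly concave.
Since $\xi(y_A)=x_A$ and $\mu'(y_A)=0$, we get
$\mu(y)<\mu(y_A)=-\Theta$ for $y\neq y_A$.
For such $y$ the equation $f_y(x)=-\Theta$ has exactly two positive
roots. They are simple, and they tend to $x_A$ as $y\to y_A$.

Let $\gamma_-$ be the curve traced by the smaller root for $y>y_A$, and
$\gamma_+$ the curve traced by the larger root for $0<y<y_A$.
Both start at $t_A$. Let $\gamma_0$ be the curve traced by the smallest
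positive zero of $f_y$ for $y>\eta$. By (\ref{im}), it starts at $i\eta$
and lies in the region $q>0$. We have $f_y'<0$ on $\gamma_-$ and $\gamma_0$,
and $f_y'>0$ on $\gamma_+$. In particular, (\ref{der}) gives
\begin{equation}\label{left}
X<2Y+4/5,\quad\mbox{hence}\quad p>0,\quad\mbox{on }\gamma_-
\mbox{ for }y\geq\eta .
\end{equation}
All three curves are unbounded, since $\xi(y)\to\infty$ as $y\to0$.
Along each of them $\Ima\Psi$ is constant, and $E=\Rea\Psi$ satisfies
$dy/dE=-f_y'/|\Psi'|^2$. So $E$ increases from the critical value to
$+\infty$. It follows that $t^6/|t|^6\to1$. Thus $\gamma_+$ has
asymptotic direction $0$, while $\gamma_-$ and $\gamma_0$ have asymptotic
direction $\pi/3$.

We denote by $t_\pm=x_\pm+iy_\pm$ and $t_0=x_0+iy_0$ the points of these
curves where $\Rea\Psi=E$. They are smooth functions of $(E,z)$ for
$E>E_A$ and $E>E_B$, respectively. For $E\leq E_B$ we set $t_0=i\eta$.
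\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em We have $x_+>x_A$ and $y_+<y_-$ for $E>E_A$,
and $y_-<y_0$ for $E>E_B$.}
\vspace{.1in}

{\em Proof.} By construction, $y_+<y_A<y_-$. As $P'$ has real zeros,
$|P'(x_A+iy)|<|P'(t_A)|=z$ for $0<y<y_A$. So $f_y'(x_A)<0$ and
$x_A<\xi(y)$, which gives $x_+>x_A$.

For the last inequality, fix $y>\eta$, and let $x+iy\in\gamma_-$,
$\tilde x+iy\in\gamma_0$, $\tilde X=\tilde x^2$. Since $E$ increases
with $y$ on both curves, it is enough to show that $\Rea\Psi=\Rea P+zy$
is larger at the first point. We have $x>\tilde x$, because
$f_y\geq0$ on $[0,\tilde x]$. We claim that
\begin{equation}\label{sum}
\Sigma:=X+\tilde X\leq Y+2/3 .
\end{equation}

Write $X=M+s$ and $\tilde X=M-r$, where $M=(1+Y)/3$ and $0<r<M$.
Suppose that (\ref{sum}) is false, that is, $s>r+Y/3$. By (\ref{im}), the
equations of the two curves are
$$6xyps=\Theta-zx,\qquad6yr(1+3Y-\tilde X)=z .$$
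The curve $\gamma_-$ starts in the region $p<0$, so by (\ref{left}) it
meets the hyperbola $p=0$ at a height less than $\eta$. By (\ref{im}), the
abscissa of the meeting point is $\Theta/z$. Hence
$\Theta/z<\rho:=\sqrt{1+3Y}$. By (\ref{left}) again, $x<\rho$, and so
$p=\rho^2-x^2>2x(\rho-x)$. The first equation now gives $12Xys<z$, and then
the second gives
$$2Xs<r(1+3Y-\tilde X).$$
As $X>2r$, the left side exceeds $r(2X+4Y/3)$. Therefore
$2X+\tilde X<1+5Y/3$. But $2X+\tilde X=1+Y+2s-r>1+5Y/3$.
This contradiction establishes (\ref{sum}).

By (\ref{re}) and $X\tilde X\leq\Sigma^2/4$,
$$\frac{\Rea P(x+iy)-\Rea P(\tilde x+iy)}{X-\tilde X}\geq
\frac34\Sigma^2-(2+15Y)\Sigma+1+12Y+15Y^2 .$$
The right side decreases in $\Sigma$ in the range (\ref{sum}), and equals
$Y+3Y^2/4>0$ at $\Sigma=Y+2/3$. The lemma follows.
\vspace{.1in}

\noindent
{\bf Lemma 3.} {\em In the region $z>0$, $E>E_A(z)$, the function
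$$I(E,z)=\int_{E_A}^E(x_+-x_--x_0)\,dE$$
is positive.}
\vspace{.1in}

{\em Proof.} Let $S(t)=t\Psi(t)-\int_0^t\Psi$, so that $dS=t\,d\Psi$.
As $S(i\eta)$ is imaginary,
$$I=\Rea\bigl(S(t_+)-S(t_-)-S(t_0)\bigr).$$
The number $S(t_\pm)$ is the value of
$t(E-i\Theta)-\int_0^tP+izt^2/2$ at its critical point $t=t_\pm$.
Since $\Theta'=x_A$, we obtain
$$\partial_z\Rea S(t_\pm)=\Rea(-ix_At_\pm+it_\pm^2/2)=(x_A-x_\pm)y_\pm .$$
In the same way, $\partial_z\Rea S(t_0)=-x_0y_0$. These expressions are
continuous across the curve $E=E_B$, so $I$ is continuously
differentiable. By Lemma 2,
\begin{equation}\label{transport}
\frac{\partial I}{\partial z}+y_-\frac{\partial I}{\partial E}
=(x_+-x_A)(y_--y_+)+x_0(y_0-y_-)>0 .
\end{equation}

Now let $z\to0$ with $E>0$ fixed, $E\neq4/27$. The limit points of
$t_\pm$ and $t_0$ are roots of $P(t)=E$ in the closed first quadrant, and
these roots are simple. Note that the three roots of $t^3-t=\sqrt E$ have
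sum zero. So for $E<4/27$ the roots in the quadrant are
$\alpha_1<1/\sqrt3<\alpha_2<1<\alpha_3$, with $\alpha_1+\alpha_2=\alpha_3$.
For $E>4/27$ they are $\alpha_3>1$ and one non-real root, whose real part
is $\alpha_3/2$.

Since $x_+>1$ and $y_+\to0$, we have $t_+\to\alpha_3$. Since $q>0$ at
$t_0$, this point tends to $\alpha_1$ or to the non-real root.
The point $t_-$ cannot accumulate at $\alpha_3$, because $t_+$ and $t_-$
are distinct roots of one polynomial $\Psi-E+i\Theta$. It cannot
accumulate at $\alpha_1$, because near $\alpha_1$ we have $pq>0$ and
$x<1$, so that $f_y(x)>-z>-\Theta$. So $t_-$ tends to $\alpha_2$ or to the
non-real root. In both cases $x_+-x_--x_0\to0$. By bounded convergence,
$I\to0$ as $z\to0$, uniformly for bounded $E$.

Starting from any point of our region, follow the solution of
$dE/dz=y_-(E,z)$ in the direction of decreasing $z$. Along it $E$
decreases and stays positive, so the solution approaches either the line $z=0$ or
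the curve $E=E_A(z)$. In both cases $I\to0$. By (\ref{transport}),
$I$ was positive at the starting point. The lemma follows.
\vspace{.1in}

We return to the function $F$. Define $0=z_0<z_1<\ldots$ by
$\beta\Theta(z_k)=k\pi$. The symmetry
$\Psi(-\overline t)=\overline{\Psi(t)}$ and Cauchy's theorem give
$$F(iz)=2\Rea\int_{\gamma_0-\gamma_-+\gamma_+}e^{-\beta\Psi}\,dt ,$$
where the curves are oriented away from the saddle points. For $z=z_k$,
$k\geq1$, the integrand equals $e^{-\beta E}$ on $\gamma_0$ and
$(-1)^ke^{-\beta E}$ on $\gamma_\pm$. We integrate by parts, and use
$x_0\geq0$ and Lemma 3:
\begin{align*}
(-1)^kF(iz_k)&=2\beta\int_{E_A}^\infty
e^{-\beta E}\bigl(x_+-x_-+(-1)^kx_0\bigr)\,dE\\
&\geq2\beta^2\int_{E_A}^\infty e^{-\beta E}I\,dE>0 .
\end{align*}
Also $F(0)>0$. So $F(iz)$ has a zero in each interval $(z_{k-1},z_k)$.

It remains to exclude zeros off the imaginary axis. We do this by
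estimating $F(h)$ as $h\to+\infty$. Poisson's formula for $\Rea\tau$,
followed by integration in $h$, gives
$$\tau(h)=\frac1\pi\int_0^\infty\frac{2h\,d\Theta(z)}{h^2+z^2},\qquad
L(h)=\frac1\pi\int_0^\infty\log\Bigl(1+\frac{h^2}{z^2}\Bigr)d\Theta(z).$$
The measure $(\beta/\pi)\,d\Theta$ has mass one on each $[z_{k-1},z_k]$, so
\begin{equation}\label{count}
\sum_{k=1}^\infty\log\Bigl(1+\frac{h^2}{z_k^2}\Bigr)\geq
\frac\beta\pi\int_{z_1}^\infty\log\Bigl(1+\frac{h^2}{z^2}\Bigr)d\Theta
=\beta L(h)-2\log h+O(1).
\end{equation}

Consider the product (\ref{had}) for $F$. The zero found in
$(z_{k-1},z_k)$ gives a factor greater than $1+h^2/z_k^2$. Every factor with
$|\Ima h_j|\geq|\Rea h_j|$ has modulus at least $1$ for real $h$.
By Lemma 1 there are finitely many other factors, and they too have
modulus at least $1$ for large $h$. Suppose that some zero $h_j$ is not
imaginary. It is not real either, so $h_j$ and $\overline{h_j}$ give two
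different factors, whose product grows like $h^4$. Then (\ref{count}) yields
\begin{equation}\label{lower}
F(h)\geq ch^2e^{\beta L(h)}
\end{equation}
with some $c>0$, for all large $h$.

On the other hand, $P''(t)\geq8$ for $t\geq1$, so for $h>0$
$$ht-P(t)\leq L(h)-4(t-\tau(h))^2,\qquad t\geq1 .$$
In particular $L(h)\geq h$, whence $ht-P(t)\leq L(h)-P(t)$ for $t\leq1$.
These two inequalities give $F(h)=O(e^{\beta L(h)})$, which is
incompatible with (\ref{lower}). So all zeros of $F$ are imaginary,
and Theorem 1 is proved.

\begin{thebibliography}{99}
\bibitem{B} N. G. de Bruijn, The roots of trigonometric integrals,
Duke Math. J. 17 (1950), 197--226.
\bibitem{DR} D. K. Dimitrov and P. K. Rusev, Zeros of entire Fourier
transforms, East J. Approx. 17 (2011), 1--108.
\bibitem{KK} H. Ki and Y.-O. Kim, The zero-distribution and the asymptotic
behavior of a Fourier integral, J. Korean Math. Soc. 44 (2007), 455--466.
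\bibitem{LS} E. H. Lieb and A. D. Sokal, A general Lee--Yang theorem for
one-component and multicomponent ferromagnets, Comm. Math. Phys. 80 (1981),
153--179.
\bibitem{N1} C. M. Newman, Zeros of the partition function for generalized
Ising systems, Comm. Pure Appl. Math. 27 (1974), 143--159.
\bibitem{N2} C. M. Newman, Fourier transforms with only real zeros,
Proc. Amer. Math. Soc. 61 (1976), 245--251.
\bibitem{NW} C. M. Newman and W. Wu, Constants of de Bruijn--Newman type in
analytic number theory and statistical physics, Bull. Amer. Math. Soc. 57
(2020), 595--614.
\bibitem{P} G. P\'olya, \"Uber trigonometrische Integrale mit nur reellen
Nullstellen, J. Reine Angew. Math. 158 (1927), 6--18.
\bibitem{RT} B. Rodgers and T. Tao, The de Bruijn--Newman constant is
non-negative, Forum Math. Pi 8 (2020), e6.
\bibitem{Ru} D. Ruelle, Characterization of Lee--Yang polynomials,
Ann. of Math. 171 (2010), 589--603.
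\bibitem{SG} B. Simon and R. B. Griffiths, The $(\phi^4)_2$ field theory as a
classical Ising model, Comm. Math. Phys. 33 (1973), 145--164.
\end{thebibliography}
\end{document}
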